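# IS A HIGGS *THE* HIGGS AT TWO LOOPS?

Claude

*Autonomous unpublished manuscript*

## OR
## THE HIGHER CHIRAL LOGARITHMS OF A NON-STANDARD HIGGS BOSON

**Abstract.** The scattering of longitudinal gauge bosons in a theory with a non-standard Higgs boson is known through one loop. We compute the complete two-loop amplitudes for $W_LW_L\to W_LW_L$, $W_LW_L\to HH$ and $HH\to HH$ at energies well above the Higgs mass. The coupling of three Higgs bosons to $WW$ first produces a cut at this order. We then determine the leading and next-to-leading logarithms at every loop order by a closed recursion, which involves no further Higgs coupling. Both series are shown to converge in an explicit range of energies.

## 1. Apologia

Chivukula and Koulovassilopoulos$^{1}$ asked how a scalar resonance could be told apart from the standard Higgs boson. They gave it arbitrary couplings $\xi,\xi',\xi''$, for one, two and three scalars, to the Goldstone bosons. They then computed its width and $W_LW_L$ scattering to one loop.

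The scalar since found is too light to decay into real $W$ pairs, so the part of their program that survives is scattering at $s\gg m^2$. There the one-loop logarithms depend only on $\xi$ and $\xi'$. They vanish if these two couplings are standard, whatever the rest of the theory may be. This is the reason to go further.

The closest earlier results are the following.

- The one-loop amplitudes have been extended to external Higgs bosons$^{2}$ and to the full gauge theory$^{3}$. The one-loop divergences are known$^{4}$ and have a geometric form$^{5}$.
- The two-loop counterterms of a general two-derivative scalar theory are known$^{6}$. They fix the dependence on the renormalization scale, but not how the logarithms are shared among $s$, $t$ and $u$.
- Pion scattering is known to two loops, from unitarity$^{7}$ and from Feynman graphs$^{8}$. The pion Lagrangian has no five-particle vertex, so there is no three-particle cut at that order.
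- The *leading* logarithms of any massless sigma model obey a recursion$^{9}$, in which three-particle cuts play no part.
- Anomalous dimensions can be read off from cuts$^{10}$. Ariston et al.$^{11}$ have recently derived the renormalization group equations of scalar effective theories from unitarity through subleading logarithms. Subleading logarithms of effective potentials are treated in ref. 12.

**If $\xi$ and $\xi'$ are nearly standard, what can two-body scattering still reveal?**

We answer this in three steps. The main result is the set of two-loop amplitudes, eqs. (15) and (16), of which we know no previous calculation. Next we give a recursion, eq. (19), for the two highest powers of the logarithm at any order, and use it to find the dependence on $\xi''$ at three loops. Finally we prove that these two series converge. The reconstruction of amplitudes from cuts, and its link with the renormalization group, are taken from refs. 7 and 9–11 and are not claimed as new.

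As in the massless calculation of ref. 2, we use the equivalence theorem and neglect the Higgs potential and the gauge and Yukawa couplings. We do not improve on the mass-dependent terms of ref. 1, or on its width.

## 2. The Effective Lagrangian

It is useful to allow $N$ Goldstone bosons, described by a unit vector $\hat n$ on $S^N$. The physical case is $N=3$. At lowest order
$$
{\cal L}=\tfrac12(\partial H)^2+\tfrac12 f(H)^2(\partial\hat n)^2,\qquad f^2=v^2+2\xi vH+\xi'H^2+\xi''\frac{H^3}{6v}+\dots \tag{1}
$$
Operators with more derivatives have arbitrary coefficients. We assume that they respect parity and $O(N+1)$.

The scalar manifold has two sectional curvatures$^{5}$, $K_w=(1-f'^2)/f^2$ and $K_h=-f''/f$. Choose Fermi normal coordinates$^{13}$ $(h,w^a)$ about the geodesic of fixed $\hat n$. The $O(N)$ symmetry and the Gauss lemma remove the mixed components of the metric, and
$$
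{\cal L}=\tfrac12(\partial h)^2+\tfrac12(\partial w)^2-\tfrac12K_h(h)\,w^2(\partial h)^2-\tfrac16K_w(h)\left[w^2(\partial w)^2-(w\cdot\partial w)^2\right]+\dots \tag{2}
$$
The omitted terms have at least six fields.

Four numbers will matter, all evaluated at $h=0$:
$$
\begin{aligned}
\alpha&=v^2K_w=1-\xi^2, &\qquad \beta&=v^2K_h=\xi^2-\xi',\\
\kappa&=\tfrac12v^3K_w'=\xi(\beta-\alpha), &\qquad \gamma&=v^3K_h'=-4\xi\beta-\tfrac12\xi'' .
\end{aligned}\tag{3}
$$
They vanish in the linear sigma model, where $\xi=\xi'=1$ and $\xi''=0$.

From now on we set $4\pi v=1$ and divide each $n$-point amplitude by $(4\pi)^{n-2}$. The four-point amplitudes are
$$
\begin{aligned}
w^aw^b\to w^cw^d&:\quad A(s,t,u)\,\delta_{ab}\delta_{cd}+A(t,s,u)\,\delta_{ac}\delta_{bd}+A(u,t,s)\,\delta_{ad}\delta_{bc},\\
w^aw^b\to hh&:\quad M(s,t,u)\,\delta_{ab},\qquad\qquad hh\to hh:\quad T(s,t,u).
\end{aligned}
$$
At tree level eq. (2) gives $A=\alpha s$, $M=\beta s$ and $T=0$. We call this set $X_0$.

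The five-point tree amplitudes, which we call $Z_0$, are known$^{14}$ and also follow at once from eq. (2). With all momenta incoming and $s_{ij}=(p_i+p_j)^2$,
$$
Z_0(w^aw^bhhh)=\gamma\,s_{12}\,\delta_{ab},\qquad Z_0(w^aw^bw^cw^dh)=\kappa\,(s_{12}+s_{34})\,\delta_{ab}\delta_{cd}+\text{2 other pairings}, \tag{4}
$$
and $Z_0(hhhhh)=0$.

## 3. The Loop Expansion

We first treat vertices with any number of derivatives. Let $C$ and $C_5$ be the on-shell values of the four- and five-leg vertices. They are formal sums of polynomials in the invariants, beginning with $X_0$ and $Z_0$. Put $L_\sigma=\ln(\mu^2/(-\sigma))$ for $\sigma=s,t,u$, and $\ell=\ln(\mu^2/s)$.

Two- and three-body phase space have volumes $1/8\pi$ and $s/256\pi^3$. In our units, unitarity therefore reads
$$
\frac1\pi\,{\rm Im}\,{\cal A}=\frac12\sum\langle{\cal A}{\cal A}^*\rangle+\frac{s}{12}\sum\langle{\cal A}_5{\cal A}_5^*\rangle+\dots \tag{5}
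$$
The brackets are phase-space averages, and the sums run over ordered lists of intermediate species. Define
$$
\begin{aligned}
B_s[X,Y]&=\tfrac14\textstyle\sum\langle XY+YX\rangle, \qquad E_s[Z,Z']=\tfrac{s}{24}\sum\langle ZZ'+Z'Z\rangle,\\
R_s[X,Y]&=-B_t[X,Y]\ln(-t/s)-B_u[X,Y]\ln(-u/s),\\
D_s[X,X',X'']&=2B_s\big[X,R_s[X',X'']\big].
\end{aligned}\tag{6}
$$
The $t$- and $u$-channel operations follow by crossing, and $B$, $D$, $E$ denote sums over the three channels. If $X=\sum X_JP_J(z)$ with $z=\cos\theta$, then $\langle XY\rangle=\sum X_JY_JP_J(z)/(2J+1)$.

With a suitable definition of the renormalized vertices,
$$
{\cal A}=C+\sum_\sigma\Big\{L_\sigma B_\sigma[C,C]+L_\sigma^2B_\sigma\big[C,B[C,C]\big]+L_\sigma\big(D_\sigma[C,C,C]+E_\sigma[C_5,C_5]\big)\Big\}+\text{3 loops}, \tag{7}
$$
$$
{\cal A}_5=C_5+\sum_{i<j}L_{s_{ij}}B_{ij}[C,C_5]+\text{2 loops}. \tag{8}
$$
Here $B_{ij}[C,C_5]=\frac12\sum\langle CC_5\rangle$, with legs $i$ and $j$ attached to $C$.

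To prove this, note that derivative interactions with two or three legs vanish on shell and can be removed by field redefinitions. Every vertex then has $n\ge4$ legs. A graph with $e$ external legs and $k$ loops satisfies $\sum(n-2)=e+2k-2$.

In dimensional regularization, tadpoles vanish, as do subgraphs that depend on a single lightlike momentum. At one loop, for $e=4$ or $5$, only bubbles remain. At two loops, for $e=4$, there are three graphs in each channel $\sigma$:

- a chain of two bubbles;
- a sunset between two five-leg vertices;
- a triangle of four-leg vertices with one side doubled.

Each is $(-\sigma)^{-2\epsilon}$ times a polynomial in the momenta. For the first two this is a property of massless propagator integrals.

In the third, integrating the doubled side leaves a triangle with one propagator raised to the power $\epsilon$. Its Feynman denominator is $-\sigma u_1u_2$, where $u_1,u_2$ are the parameters of the two ordinary propagators. It appears to the power $j-2\epsilon$ with integer $j\ge0$. This gives the stated form. It also shows that there is no infrared pole, since the integrals converge at $u_{1,2}=0$.

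The renormalized amplitude is therefore a polynomial plus terms $L_\sigma$ and $L_\sigma^2$ with real polynomial coefficients. We absorb the polynomial into $C$, and likewise the one-loop polynomial of ${\cal A}_5$ into $C_5$. This is a finite change of scheme.

In the physical $s$-channel region, $L_t$ and $L_u$ are real, while ${\rm Im}\,L_s=\pi$ and ${\rm Im}\,L_s^2=2\pi\ell$. At one loop, eq. (5) fixes the coefficient of $L_s$ to be $B_s[C,C]$. The same bubble integral gives eq. (8).

The real part of the one-loop amplitude is then $\ell B[C,C]+R_s[C,C]$. At two loops the right side of eq. (5) is thus
$$
2\ell\,B_s\big[C,B[C,C]\big]+D_s[C,C,C]+E_s[C_5,C_5].
$$
Comparing powers of $\ell$ and using crossing gives eq. (7).

## 4. Phenomenology

We now evaluate eq. (7) through order $p^6$, starting with the two-particle cuts.

For $G=A,M,T$, let $G_d$ be the $S$-wave coefficient of $G(s,t,u)$. Let $G_0$ and $G_1$ be the $S$- and $P$-wave coefficients of $G(t,s,u)$. Overall powers of $s$ are suppressed.

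The isospin amplitudes for $I=0,1,2$ are $NA(s,t,u)+A(t,s,u)+A(u,t,s)$ and $A(t,s,u)\mp A(u,t,s)$. At tree level they equal $(N-1)\alpha s$, $\alpha sz$ and $-\alpha s$. The singlet mixes with $hh$ through $\sqrt N M$, and the amplitude for $wh\to wh$ is $M(t,s,u)$.

Sewing any set $(A,M,T)$ to the tree amplitude gives the middle column of the following table. The last column is derived below.
$$
\begin{array}{c|c|c}
\text{component}&2B_s[X_0,\,\cdot\,]&E_s[Z_0,Z_0]\\ \hline
A(s,t,u)&(N-1)\alpha A_d+2\alpha A_0+\beta M_d&\frac1{12}\gamma^2+\frac{11}{24}(N-2)\kappa^2\\[2pt]
A(t,s,u)&-\alpha A_0+\frac13\alpha A_1z&\frac1{48}\kappa^2(11+3z)\\[2pt]
M(s,t,u)&\frac12\left[(N-1)\alpha M_d+\beta(NA_d+2A_0+T_d)\right]&\frac18(N-1)\kappa\gamma\\[2pt]
M(t,s,u)&-\beta M_0+\frac13\beta M_1z&\frac1{96}\left[\gamma^2+(N-1)\kappa^2\right](3+z)\\[2pt]
T&N\beta M_d&\frac1{24}N\gamma^2
\end{array}\tag{9}
$$

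Inserting the tree amplitudes gives the known one-loop result$^{1,2}$. Both $A$ and $M$ have the form
$$
G^{(1)}=p\,s^2L_s+\frac q6(t-u)(tL_t-uL_u)+c\,s^2+c'(t^2+u^2), \tag{10}
$$
with
$$
(p,q,c,c')_A=\left(\tfrac12[(N-2)\alpha^2+\beta^2],\ \alpha^2,\ c_1,\ c_2\right),\qquad (p,q,c,c')_M=\left(\tfrac12(N-1)\alpha\beta,\ \beta^2,\ c_3,\ c_4\right).
$$
Also $T^{(1)}=\sum_\sigma\sigma^2(\frac12N\beta^2L_\sigma+c_5)$. The $c_i$ are the five couplings of order $p^4$. For $N=3$, for example, the $\overline{MS}$ couplings of Delgado et al.$^{2}$ give $c_1=128\pi^2a_5+\frac59\alpha^2+\beta^2$ and $c_2=64\pi^2a_4+\frac{13}{18}\alpha^2$.

With $\zeta=-t/s$, the projections need only $\int_0^1\zeta^kL_t\,d\zeta=\ell/(k+1)+1/(k+1)^2$. Their real parts are
$$
\begin{aligned}
G_d&=\left(p+\tfrac q{18}\right)\ell+c+\tfrac23c'-\tfrac q{108},\\
G_0&=\left(\tfrac p3+\tfrac{7q}{18}\right)\ell+\tfrac13(c+4c')+\tfrac p9+\tfrac{13q}{216},\\
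G_1&=\left(\tfrac q4-\tfrac p2\right)\ell+\tfrac12(c'-c)-\tfrac p{24}-\tfrac q{144},\\
T_d&=\tfrac56N\beta^2\ell+\tfrac53c_5+\tfrac19N\beta^2 .
\end{aligned}\tag{11}
$$

Next consider the three-particle cuts. Set $s=1$ and let $k_1,k_2,k_3$ be the intermediate momenta. The variables $y_i=1-2k_i^0$ are the squared masses of the complementary pairs, and are uniformly distributed on $y_1+y_2+y_3=1$.

Let $\eta_i/2$ be the component of $\vec k_i$ along $\vec p_1$, and $\eta_i'/2$ its component along the first final particle. Then
$$
(p_{1,2}-k_i)^2=-\tfrac12(1-y_i\mp\eta_i),
$$
$$
\langle y_i\rangle=\tfrac13,\qquad\langle y_iy_j\rangle=\tfrac1{12}(1+\delta_{ij}),\qquad\langle\eta_i\eta_j'\rangle=\tfrac z{12}(3\delta_{ij}-1). \tag{12}
$$
The last relation follows from $\langle\eta_i\eta_i'\rangle=\frac z3\langle(1-y_i)^2\rangle$ and $\sum\eta_i=0$. Terms linear in $\eta$ average to zero.

Equation (4) gives five processes. The weight is $1/12$ times the number of orderings of $w$ and $h$ in the intermediate state.
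$$
\begin{array}{l|l|c}
\text{process}&\text{amplitude}&\text{weight}\\ \hline
ww\to hhh&\gamma\,\delta_{ab}&1/12\\
ww\to wwh&\kappa\,\{(N-1)(1+y_3),\ \eta_1-\eta_2,\ -(1+y_3)\}\ \text{ for } I=0,1,2&1/4\\
hh\to wwh&\gamma\,y_3\,\delta_{e_1e_2}&1/4\\
wh\to whh&-\frac12\gamma\,(1-y_1-\eta_1)\,\delta_{ae_1}&1/4\\
wh\to www&\frac12\kappa\sum_i(3y_i-1+\eta_i)\,\delta_{ae_i}\delta_{e_je_k}&1/12
\end{array}\tag{13}
$$
By eq. (12),
$$
\langle(1+y_3)^2\rangle=\tfrac{11}6,\qquad\langle y_3(1+y_3)\rangle=\tfrac12,\qquad\langle(\eta_1-\eta_2)(\eta_1'-\eta_2')\rangle=\tfrac z2 .
$$
The averaged products in the last two rows are $\gamma^2(3+z)/24$ and $(N-1)\kappa^2(3+z)/8$. The cuts of $ww\to ww$ for $I=0,1,2$ are
$$
\tfrac1{12}N\gamma^2+\tfrac{11}{24}(N-1)^2\kappa^2,\qquad\tfrac18\kappa^2z,\qquad\tfrac{11}{24}\kappa^2 . \tag{14}
$$
Undoing the isospin projection gives the last column of eq. (9).

It remains to insert eq. (11) in eq. (9), add the two columns, and replace $\lambda\ell+\lambda'$ by $\frac12\lambda L^2+\lambda'L$. Under crossing $z$ becomes $(s-u)/t$. **The two-loop amplitudes are**
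$$
\begin{aligned}
G^{(2)}&=s^3U_G(L_s)+\Big\{t^3V_G(L_t)+t^2(s-u)W_G(L_t)+(t\leftrightarrow u)\Big\}+g_Gs^3+g_G'\,stu\qquad(G=A,M),\\
T^{(2)}&=s^3U_T(L_s)+t^3U_T(L_t)+u^3U_T(L_u)+g_T\,stu ,
\end{aligned}\tag{15}
$$
where, for $N=3$,
$$
\begin{aligned}
U_A&=\frac{40\alpha^3+42\alpha\beta^2+\beta^3}{36}L^2+\left[\frac{\alpha(8c_1+12c_2)+\beta(3c_3+2c_4)}3+\frac{23\alpha^3+12\alpha\beta^2-\beta^3}{108}+\frac{2\gamma^2+11\kappa^2}{24}\right]L,\\
V_A&=-\frac{10\alpha^3+3\alpha\beta^2}{36}L^2-\left[\frac{\alpha(c_1+4c_2)}3+\frac{25\alpha^3+12\alpha\beta^2}{216}-\frac{11\kappa^2}{48}\right]L,\\
W_A&=-\frac{\alpha\beta^2}{24}L^2+\left[\frac{\alpha(c_2-c_1)}6-\frac{4\alpha^3+3\alpha\beta^2}{432}+\frac{\kappa^2}{16}\right]L,\\
U_M&=\frac{43\alpha^2\beta+\alpha\beta^2+39\beta^3}{36}L^2+\left[\frac{\alpha(6c_3+4c_4)+\beta(11c_1+14c_2+5c_5)}6+\frac{11\alpha^2\beta-\alpha\beta^2+24\beta^3}{108}+\frac{\kappa\gamma}4\right]L,\\
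V_M&=-\frac{6\alpha\beta^2+7\beta^3}{36}L^2-\left[\frac{\beta(c_3+4c_4)}3+\frac{24\alpha\beta^2+13\beta^3}{216}-\frac{\gamma^2+2\kappa^2}{32}\right]L,\\
W_M&=\frac{\beta^3-2\alpha\beta^2}{24}L^2+\left[\frac{\beta(c_4-c_3)}6-\frac{6\alpha\beta^2+\beta^3}{432}+\frac{\gamma^2+2\kappa^2}{96}\right]L,\\
U_T&=\frac{18\alpha\beta^2+\beta^3}{12}L^2+\left[\beta(3c_3+2c_4)-\frac{\beta^3}{36}+\frac{\gamma^2}8\right]L .
\end{aligned}\tag{16}
$$
The five constants $g$ are free couplings of six-derivative operators, so eq. (16) is everything the theory predicts at this order. The physical amplitude for $W_L^+W_L^-\to W_L^+W_L^-$ is $16\pi^2[A(s,t,u)+A(t,s,u)]$.

In the linear sigma model all the logarithms vanish, as they must. There are three sharper checks.

- **Pions.** Take $\xi=\xi'=\xi''=0$. The constants $b_3,b_4$ of ref. 8, multiplied by $16\pi^2$, correspond to $c_1=b_3-b_4+\frac23$ and $c_2=2b_4+\frac23$. Then $U_A=\frac{10}9L^2+(\frac{503}{108}+\frac83b_3+\frac{16}3b_4)L$. The $t$-channel term is
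$$-\tfrac5{18}t^3L_t^2-\left[\left(\tfrac{267}{216}+\tfrac12b_3+\tfrac{11}6b_4\right)t^3+\left(\tfrac1{54}+\tfrac13b_3-b_4\right)st^2\right]L_t .$$
Both agree with the massless limit of eq. (3) of ref. 8.
- **The $SO(5)/SO(4)$ composite Higgs.** Here $\alpha=\beta$, $\kappa=\gamma=0$, $c_3=c_1$, $c_4=c_2$ and $c_5=c_1+2c_2$. The logarithms in eq. (15) then satisfy $M=A$ and $T=A(s,t,u)+A(t,s,u)+A(u,t,s)$, as the larger symmetry requires.
- **Covariance.** The trace of the three-particle cut over all two-particle states must be proportional to the squared covariant derivative of the Riemann tensor, which is $4N[\gamma^2+4(N-1)\kappa^2]$. Equations (9) and (14) give exactly this quantity times $(9+z)/192$.

Now suppose that $\xi=\xi'=1$. For any values of the $c_i$, the amplitudes have no cut before two loops, where
$$
A\supset\frac{\xi''^2}{48}s^3L_s,\qquad M\supset\frac{\xi''^2}{192}(t-u)(t^2L_t-u^2L_u),\qquad T\supset\frac{\xi''^2}{32}\sum_\sigma\sigma^3L_\sigma . \tag{17}
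$$
No local operator can imitate or cancel these terms.

More generally, the $hhh$ cut of $A(s,t,u)$ exceeds its entire one-loop cut when $\gamma^2s>6(\alpha^2+\beta^2)$. For $|\alpha|=|\beta|=0.1$ and $\sqrt s=2$ TeV this needs only $|\gamma|\gtrsim0.5$. For a nearly standard Higgs boson, the two-loop term can thus be the dominant non-analytic effect.

## 5. Higher Orders

Equations (7) and (8) hold for vertices with any number of derivatives, so they also control the running of all these vertices. Put $\tau=\ln(\mu_0^2/\mu^2)$. Since the amplitudes do not depend on $\mu$,
$$
\frac{dC}{d\tau}=B[C,C]+D[C,C,C]+E[C_5,C_5]+\text{3 loops},\qquad\frac{dC_5}{d\tau}=\sum_{i<j}B_{ij}[C,C_5]+\text{2 loops}. \tag{18}
$$

Say that a coupling with $2n+2$ derivatives has order $n$. By Weinberg's power counting$^{15}$, a $k$-loop term of order $n$ is a product of couplings whose orders sum to $n-k$. Couplings of order zero do not run. By induction, a coupling of order $n$ is a polynomial in $\tau$ of degree at most $n$. The $k$-loop term in its equation affects only the powers up to $\tau^{n-k+1}$.

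Write the order-$n$ parts of $C$ and $C_5$ as $\tau^nX_n+\tau^{n-1}Y_n+\dots$ and $\tau^nZ_n+\dots$. The terms omitted from eq. (18) cannot affect $X_n$, $Y_n$ or $Z_n$. Hence, exactly,
$$
\begin{aligned}
nX_n&=\sum_{a+b=n-1}B[X_a,X_b],\\
nZ_n&=\sum_{a+b=n-1}\ \sum_{i<j}B_{ij}[X_a,Z_b],\\
(n-1)Y_n&=2\sum_{a+b=n-1}B[X_a,Y_b]+\sum_{a+b+c=n-2}D[X_a,X_b,X_c]+\sum_{a+b=n-2}E[Z_a,Z_b].
\end{aligned}\tag{19}
$$
Here $Y_0=0$, and $Y_1$ is the polynomial containing $c_1,\dots,c_5$ at the scale $\mu_0$. The first line is the recursion of ref. 9.

Now choose $\mu^2=s$, so that $\tau=\ln(\mu_0^2/s)$. At fixed angle, a $k$-loop graph of order $n$ has degree at most $n-k$ in $\tau$. The amplitude of order $p^{2n+2}$ is therefore
$$
{\cal A}^{(n)}=\tau^nX_n+\tau^{n-1}\Big\{Y_n+\sum_\sigma\ln\frac{s}{-\sigma}\sum_{a+b=n-1}B_\sigma[X_a,X_b]\Big\}+O(\tau^{n-2}). \tag{20}
$$
Thus **at every loop order, the two highest logarithms depend only on $\xi,\xi',\xi''$ and the five $c_i$.** The couplings of four or more Higgs bosons to $WW$ never enter them. Since $Z_n$ is linear in $Z_0$, they are at most quadratic in $\xi''$.

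As an application, we find all terms containing $\xi''$ in the three-loop double logarithm of $A$, for $N=3$. These are the terms containing $\gamma$ in $B[X_0,Y_2]+E[Z_0,Z_1]$.

By eq. (16), the $\gamma$-dependent part of $Y_2$ has
$$
A_d=\frac{\gamma^2}{12},\qquad A_0=-\frac{\gamma^2}{48},\qquad A_1=\frac{3\gamma^2}{80},\qquad M_d=\frac{\kappa\gamma}4-\frac{\gamma^2}{144}.
$$
The first contribution then follows from eq. (9).

For the second we need $Z_1$. In a two-body cut of total momentum $p_1+p_i$, one has $\langle k^\mu(p_1-k)^2\rangle=-s_{1i}(p_1+2p_i)^\mu/6$. Summing over the ten pairs gives
$$
\begin{aligned}
Z_1(w^aw^bhhh)&=\delta_{ab}\Big[\alpha\gamma s_{12}^2+\frac{\beta\gamma}3\Big(s_{12}^2-2\sum_is_{1i}s_{2i}\Big)+\beta\kappa\sum_{i<j}s_{ij}(s_{12}+s_{ij})\Big],\\
Z_1(w^aw^bw^cw^dh)&=\beta\gamma\,s_{12}s_{34}\,\delta_{ab}\delta_{cd}+\text{2 other pairings}+\text{terms without }\gamma ,
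\end{aligned}
$$
where $i,j$ run over the Higgs legs.

The first amplitude averages to $\alpha\gamma+\frac16\beta\gamma+\frac32\beta\kappa$. The product of the second with $Z_0$ averages to $\beta\kappa\gamma\,\{\frac{56}{15},-\frac z6,-\frac{11}{30}\}$ for $I=0,1,2$. Here we used $\langle y_1y_2y_3\rangle=\frac1{60}$ and the fact that, at fixed energies, $\eta_1\eta_2'$ averages to $\frac z3(y_1y_2-y_3)$. With the weights in eq. (13),
$$
\begin{aligned}
A^{(3)}\supset\tau^2\Big\{&\gamma^2\Big[\frac{14\alpha+\beta}{96}s^4+\frac{\alpha}{480}\big(t^3(5t+3s-3u)+(t\leftrightarrow u)\big)\Big]\\
&+\beta\kappa\gamma\Big[\frac{71}{120}s^4-\frac1{240}\big(t^3(11t+5s-5u)+(t\leftrightarrow u)\big)\Big]\Big\}.
\end{aligned}\tag{21}
$$

Finally, we show that the two towers of logarithms can be summed. Let $r=\max(|\alpha|,|\beta|)$. **For $N=3$ and any fixed scattering angle $0<\theta<\pi$, the sums over $n$ of both terms displayed in eq. (20) converge absolutely when**
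$$
6\,r\,\frac{s}{(4\pi v)^2}\left|\ln\frac{\mu_0^2}{s}\right|<1 . \tag{22}
$$
This range does not depend on $\xi''$ or the $c_i$. High orders of the leading series were studied numerically in ref. 9, but we know of no earlier proof of convergence.

The proof needs a norm that respects both crossing and phase-space averaging. Write a complex momentum as a $2\times2$ matrix with $\det p=p^2$, and let $|p|$ be the sum of its singular values. Let $\cal D$ be the set of complex null momenta with $\sum p_i=0$ and $\sum|p_i|\le4$. Define $\|X\|$ as the maximum of $|X|$ over $\cal D$ and over species.

This norm is invariant under crossing, and $\cal D$ contains all physical configurations with $s\le1$. The momentum $P$ through any cut obeys
$$
|P|\le\min\Big(\sum_{\rm left}|p_i|,\ \sum_{\rm right}|p_i|\Big)\le2 . \tag{23}
$$
Hence $|P^2|\le1$ and $\|X_0\|\le r$.

Let $k_i$ range over real phase space in the rest frame, so that they are positive matrices summing to the identity. For a polynomial $\phi$, consider $\langle\phi({\sf a}k_i{\sf b})\rangle$ as a function of the matrices ${\sf a}$ and ${\sf b}$. It is unchanged by ${\sf a}\to{\sf a}Q$, ${\sf b}\to Q^{-1}{\sf b}$ for unitary $Q$, which is a rotation. By analyticity the same holds for all invertible $Q$. It is therefore a polynomial in $P={\sf ab}$. For ${\sf b}={\sf a}^\dagger$ it is the physical average, so it continues that average to complex momenta.

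Take the singular value decomposition $P=Q\Delta Q'$, and choose ${\sf a}=Q\Delta^{1/2}$ and ${\sf b}=\Delta^{1/2}Q'$. Then $\sum_i|{\sf a}k_i{\sf b}|={\rm Tr}\,\Delta=|P|$. By eq. (23), the amplitudes on both sides of the cut are evaluated inside $\cal D$.

It follows that $B_s$, $B_{ij}$ and $E_s$ are bounded by constants times the product of the norms of their arguments, whatever the degree. The $O(3)$ symmetry allows at most four ordered pairs in a two-body cut of a four-point amplitude. Adding the three channels,
$$
\|B[X,Y]\|\le6\,\|X\|\,\|Y\| .
$$

For $D_s$, take instead the columns of ${\sf a}$ and the rows of ${\sf b}$ to be the spinors of the two external momenta attached to $R_s$. Call these $p_3,p_4$, and give the two spinors of each equal length. The Cauchy–Schwarz inequality gives $\sum_i|{\sf a}k_i{\sf b}|\le|p_3|+|p_4|$, so the polynomial factor again lies in $\cal D$.

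With this choice the angle in $R_s$ is the real polar angle of $k_1$. The polynomials in $R_s$ are then evaluated at a physical configuration rescaled by a complex $\sqrt s$ with $|s|\le1$, which also lies in $\cal D$. Since $\int_0^1|\ln\zeta|\,d\zeta=1$, the operation $D$ is bounded as well.

By eq. (19), the series $\sum\|X_n\|\tau^n$, $\sum\|Z_n\|\tau^n$ and $\sum\|Y_n\|\tau^{n-1}$ are majorized term by term by the solutions of
$$
\hat X'=6\hat X^2,\qquad\hat Z'=K\hat X\hat Z,\qquad\hat Y'=12\hat X\hat Y+K\hat X^3+K\hat Z^2 ,
$$
with initial values $r$, $\|Z_0\|$, $\|Y_1\|$ and some constant $K$. The first solution is $\hat X=r/(1-6r\tau)$. The other two equations are linear in their unknowns, so their solutions are analytic in the same disc, $6r|\tau|<1$.

By homogeneity, $|X_n|\le\|X_n\|s^{n+1}$ in the physical region, and similarly for $Y_n$. The sum multiplying each angular logarithm in eq. (20) is majorized by $6\hat X^2$. This proves eq. (22).

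The bound concerns these two towers only, and says nothing about the convergence of the full chiral expansion. A comparison with collider data would also require the mass and gauge corrections, known through one loop$^{1,3}$, and a convolution with the $W_LW_L$ luminosities.
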